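\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\av}[1]{\langle #1\rangle}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\begin{center}
{\bf Exact Size and Surface Effects in Matter-Wave Diffraction}\\
\vspace{1cm}
Abstract
\end{center}
The size of the helium dimer has been inferred from the apparent
narrowing of the slits of a transmission grating, with an approximate
treatment of the surface interaction. We solve the underlying theory
without this approximation. The cluster size is shown to lie between two
measurable slit width differences, whatever the Lifshitz potential of the
bars. For van der Waals edges the standard evaluation always overestimates
the bond length and misses the leading correction, which we calculate.
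Moreover, the velocity dependence of the narrowing then determines the
entire pair distribution of the dimer.

\section{Introduction}

A beam of atoms or molecules behind a transmission grating shows maxima at
the angles predicted by de Broglie's relation. The angles depend only on
the momentum of the particles, but the heights of the maxima tell more.
For period $d$ and slit width $s$, wave optics gives the $n$th order an
intensity proportional to $\sin^2(n\pi s/d)/n^2$. Hegerfeldt and K\"ohler
\cite{HK} reviewed how scattering theory changes this into
\begin{equation}\label{cum}
I_n\propto e^{-(2\pi n\sigma/d)^2}\,
\frac{\sin^2(n\pi s_{\rm eff}/d)+\sinh^2(n\pi\delta/d)}{n^2}\,,
\end{equation}
an expression which results from truncating a cumulant series after two
terms \cite{prl1}. They reported that for atoms of velocity $v$ the
effective slit width $s_{\rm eff}$ is linear in $1/\sqrt v$. For the mean
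bond length of the helium dimer they gave the simplified relation
\begin{equation}\label{simple}
\av r/2\approx\Delta(v)\equiv
s_{\rm eff}^{\rm He}(v)-s_{\rm eff}^{{\rm He}_2}(v).
\end{equation}

The more precise evaluation \cite{prl2,SKH} starts from an average over
the dimer wave function and replaces the lateral distance of the two atoms
by its mean. If $\tau(x)$ is the atomic transmission function at distance
$x$ from a bar, this leads to
\begin{equation}\label{mean}
s_{\rm eff}^{{\rm He}_2}\approx s-\av r/2
-2\Re\int dx\,\big[1-\tau(x)\,\tau(x+\av r/2)\big]
\end{equation}
and to $\av r=52\pm4$~\AA. The method was later extended to trimers and
inclined gratings \cite{HS,Bruehl}. Other work has refined the description
of single atoms, with numerical fits of model potentials
\cite{PCS,Garcion,Lecoffre}. An {\em ab initio} calculation gives
$\av r=47.1\pm0.5$~\AA\ \cite{Przy}, and the dimer wave function has been
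imaged by a different technique, Coulomb explosion \cite{Zeller}.

To our knowledge three questions about the diffraction method have
remained open.
\begin{itemize}
\item Can $s_{\rm eff}$ be read off the intensities with a controlled
error?
\item What are the sign and size of the errors of Eqs.~(\ref{simple}) and
(\ref{mean}), and can $\av r$ be bounded without knowing the surface
potential or the wave function?
\item Does $s_{\rm eff}(v)$ determine more than the single number $\av r$?
\end{itemize}
All three will now be answered within the theory on which
Eqs.~(\ref{cum})--(\ref{mean}) are based.

\section{Quantum Theory of the Effective Slit Width}

An atom which passes a bar at distance $x$ acquires the eikonal phase
$\varphi(x)/v$, where $-\hbar\varphi$ is the integral of the surface
potential along its path. Let $\varphi_+$ and $\varphi_-$ belong to the
left and right wall of a slit. The atomic transmission function has period
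$d$, vanishes on the bars, and equals
\[
\tau(x)=\exp\{i[\varphi_+(x)+\varphi_-(s-x)]/v\},\qquad 0<x<s .
\]
For a cluster of $N$ identical atoms, with lateral positions $y_j$
relative to the center of mass, the fraction of the beam diffracted
elastically into order $n$ is
\begin{equation}\label{In}
I_n=\Big|\frac1d\int_0^d dx\;e^{-2\pi inx/d}\,
\Big\langle\prod_{j=1}^N\tau(x+y_j)\Big\rangle\Big|^2 .
\end{equation}
The brackets denote the average in the bound state. Equation (\ref{In})
was derived for dimers \cite{HK00} and trimers \cite{HS}, for small angles
and kinetic energies far above the binding energy. We take it as our
starting point for every $N$.

We assume only that each phase $\varphi=\varphi_\pm$ is {\em admissible}.
By this we mean that it decreases from $\infty$ to $0$ on $x>0$, that it
is integrable at infinity, and that $f=-\varphi'$ is positive with $\ln f$
convex. The potentials $-C_3/l^3$ and $-C_4/l^4$ are negative
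superpositions of exponentials $e^{-\kappa l}$, and so is the full
Lifshitz potential of a ground state atom near a nonmagnetic dielectric
\cite{DLP}. Integration along a plane side face of a bar makes $f$ a
positive superposition of exponentials, so that $\ln f$ is convex by
H\"older's inequality. All these potentials are therefore covered.

Put $a=-\min y_j$ and $b=\max y_j$. The lateral width of the cluster is
$w=a+b$, and we assume $\av w<\infty$. If the distances of the atoms from
a wall exceed that of the nearest atom by $z_1,\dots,z_N$, we define the
edge shift
\begin{equation}\label{E}
E(z_1,\dots,z_N)=\int_0^\infty dx\,\Big[1-\cos\frac{\Theta(x)}v\Big],
\qquad \Theta(x)=\sum_j\varphi(x+z_j).
\end{equation}
For the left wall $z_j=a+y_j$, and for the right wall $z_j=b-y_j$. The
effective slit width of the cluster is
\begin{equation}\label{sN}
s_N(v)=s-\av w-\av{E_+}-\av{E_-}.
\end{equation}
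This is the definition of Refs.~\cite{prl1,SKH,HS}, with each wall taken
separately and its integral extended from $s/2$ to infinity.

We first show that $s_N$ can be obtained from the pattern of a finite slit
without the truncation (\ref{cum}). The tool is Patterson's
autocorrelation function \cite{Patterson}. Let
\[
\epsilon(x)=\min\{1,\;N\max\nolimits_\pm\varphi_\pm(x)/v\},\qquad
\Lambda=\int_0^\infty\epsilon(x)\,dx ,
\]
with $\epsilon(x)=1$ for $x\le0$, and write $(x)_+=\max\{x,0\}$. Primes
will denote a second, independent configuration of the cluster, and
$R=\max\{a,b,a',b'\}$.

\begin{theorem}\label{sumrule}
Let $0<\xi\le\min\{s,d-s\}$ and $m_0=\min\{\xi,(s-\xi)/2\}$. Then
\begin{equation}\label{sum}
s_N=\xi+d\sum_{n=-\infty}^\infty I_n\cos(2\pi n\xi/d)+{\cal R},
\end{equation}
where
$|{\cal R}|\le\big\langle 9\Lambda\,\epsilon(m_0-R)+2(R-m_0)_+
+2(w-d+s)_+\big\rangle$.
\end{theorem}

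\begin{proof}
By Parseval's formula the second term in (\ref{sum}) is the average of
\[
J=\Re\int_0^d dx\,\prod_j\tau(x+\xi+y_j)\,\overline{\tau(x+y_j')}
\]
over both configurations. The atoms of one configuration can lie in
different slits only if they enclose a whole bar. This happens on a set of
length at most $(w-d+s)_+$ per period. Omitting these sets accounts for
the last term of the bound. Since $\xi\le d-s$, both clusters then lie in
the same slit.

Put $x=a'+u$, $m=m_0-R$ and
\[
L=s-\xi-a'-b,\qquad m_1=\xi+a'-a,\qquad m_2=\xi+b-b' ,
\]
so that $L/2,\,m_1,\,m_2\ge m$. The integrand is
$\cos(B-A+\tilde A-\tilde B)$. Here $A$ and $\tilde B$ are the phases of
the primed cluster due to the left and right wall, and $\tilde A$ and $B$
those of the unprimed one. For $A,B,\tilde A,\tilde B$ the nearest atom is
at the distance
\[
u,\qquad L-u,\qquad u+m_1,\qquad L-u+m_2
\]
from the wall, respectively, and the integral runs over those $u$ for
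which all four are positive. A phase $F$ at distance $l$ satisfies
$0\le\min\{1,F\}\le\epsilon(l)$. We compare $J$ with $J_0=L-E_+'-E_-$,
whose average is $s_N-\xi$.

Suppose first that $\epsilon(m)=1$. The range of integration has length
$L^*=(L-(-m_1)_+-(-m_2)_+)_+$, and $|L^*-L|\le2(-m)_+$. From
$1-\cos\sum(\pm F)\le2\sum\min\{1,F\}$ one gets $0\le L^*-J\le8\Lambda$
and $0\le E_+'+E_-\le4\Lambda$. Hence $|J-J_0|\le8\Lambda+2(-m)_+$.

Now suppose that $\epsilon(m)<1$. Then $m>0$ and the range is $0<u<L$.
Write the total phase as $-A+\rho$ for $u<L/2$ and as $B+\rho$ for
$u>L/2$. In both cases $\rho$ consists of three phases at distances of at
least $m$, not all with the same sign. Thus $|\rho|\le2\epsilon(m)$ and
$\int_0^L|\rho|\,du\le4\Lambda$. On the left half,
\[
|\cos(A-\rho)-\cos A|\le|\rho\sin A|+\rho^2/2
\le\epsilon(m)\,[2\epsilon(u)+|\rho|],
\]
and similarly on the right half. Dropping $\rho$ therefore changes $J$ by
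at most $8\Lambda\epsilon(m)$. What remains differs from $J_0$ by the
integrals of $1-\cos A$ and $1-\cos B$ over distances beyond $L/2$. Each
is at most $\Lambda\epsilon(m)/2$, so $|J-J_0|\le9\Lambda\epsilon(m)$.
\end{proof}

If only relative intensities are known, two values of $\xi$ eliminate the
normalization. For $\varphi_\pm\le\alpha/x^2$ and a small cluster the
bound is about $18(N\alpha/v)^{3/2}/m_0^2$. The remaining contributions
come from the exponential tail of the wave function, at distances
comparable to the slit or bar width.

\subsection{Surface Effects}

It is useful to take the phase itself as integration variable. Let
$X(\theta)$ be the inverse function of $\Theta(x)$. Since $\Theta$ is
decreasing and integrable at infinity, $x\Theta(x)\to0$ there and $X$ is
integrable at $0$. A partial integration of (\ref{E}) then gives
\begin{equation}\label{sine}
E=\frac1v\int_0^\infty d\theta\,X(\theta)\sin(\theta/v).
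\end{equation}
For atoms this shows that the curve $s_1(v)$ contains the whole surface
phase, and not just a coefficient $C_3$.

\begin{theorem}
For equal walls $s=\lim_{v\to\infty}s_1(v)$, and the inverse function of
$\varphi$ is
\begin{equation}
\varphi^{-1}(\theta)=\frac1\pi\int_0^\infty\frac{dv}v\,
[s-s_1(v)]\sin(\theta/v).
\end{equation}
\end{theorem}

\begin{proof}
The limit follows from $0\le E\le2\Lambda\to0$. The Fourier sine inversion
formula holds, with improper integrals, for continuous functions which are
integrable at $0$ and decrease to zero \cite{Titchmarsh}. Apply it to
(\ref{sine}) in the variable $1/v$, with $s-s_1=2E$.
\end{proof}

For $\varphi=\alpha/x^2$, Eq.~(\ref{sine}) yields
\begin{equation}\label{root}
s_1(v)=s-\sqrt{2\pi\alpha/v},
\end{equation}
which is the law reported in Ref.~\cite{HK}.

The integrand of (\ref{E}) oscillates infinitely often, so it is not
obvious that a second atom increases the edge shift. Equation (\ref{sine})
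settles this. If $g(\theta)$ decreases to zero and $\theta g(\theta)$ is
integrable at $0$, successive half periods form an alternating series with
decreasing terms, and hence
\begin{equation}\label{alt}
\int_0^\infty g(\theta)\sin(\theta/v)\,d\theta\ge0 .
\end{equation}

\begin{lemma}\label{gap}
Let $0=z_1\le\dots\le z_N$. Then $E$ is a nonincreasing function of each
gap $z_{i+1}-z_i$, the other gaps being fixed.
\end{lemma}

\begin{proof}
Call the gap $c$. Differentiating $\Theta(X)=\theta$ gives
$\partial X/\partial c=-\omega(X)$, where
\[
\frac1{\omega(x)}=1+\sum_{j\le i}
\Big[\sum_{k>i}\frac{f(x+z_k)}{f(x+z_j)}\Big]^{-1}.
\]
Since $\ln f$ is convex and $z_k\ge z_j$, each quotient is nondecreasing
in $x$, and so is $\omega$. Because $X$ decreases with $\theta$,
$\omega(X)$ is positive and nonincreasing in $\theta$. For $c_1<c_2$ the
same is then true of
$X(\theta;c_1)-X(\theta;c_2)=\int_{c_1}^{c_2}\omega\,dc$. This difference
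tends to zero as $\theta\to\infty$, so (\ref{sine}) and (\ref{alt}) give
the claim.
\end{proof}

\subsection{Size of Weakly Bound Clusters}

In an isotropic state the lateral distance $y=|y_1-y_2|$ of two atoms is,
for given $r$, uniformly distributed on $(0,r)$. This gives the known
values $\av w=\av r/2$ for a dimer and $\av w=3\av r/4$ for a trimer
\cite{HS}. For the dimer we put
\[
h(y)=\sum_\pm\,[E_\pm(0,y)-E_\pm(0)],
\]
where $E_\pm(0)$ is the atomic edge shift. Then $\Delta=s_1-s_2$ is
exactly
\begin{equation}\label{exact}
\Delta=\frac{\av r}2+C,\qquad
C=\av{h(y)}=\Big\langle\frac1r\int_0^rh(y)\,dy\Big\rangle .
\end{equation}
Equation (\ref{simple}) neglects $C$, and Eq.~(\ref{mean}) replaces it by
$h(\av r/2)$.

We also need the parameter $\sigma$ in Eq.~(\ref{cum}) for {\em atoms} and
smooth bars. It is given by $\sigma^2=\frac12\sum_\pm\Re R_2^\pm$
\cite{prl1,HS}, where for each wall
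\[
R_1=\int_0^\infty(1-e^{i\varphi/v})\,dx,\qquad
\Re R_2=2\int_0^\infty x\Big(1-\cos\frac\varphi v\Big)dx-\Re R_1^2 .
\]

\begin{theorem}\label{general}
For all admissible phases, all clusters and all velocities,
\begin{equation}\label{width}
s_1(v/N)-s_N(v)\;\le\;\av w\;\le\;s_1(v)-s_N(v).
\end{equation}
For an isotropic dimer one has in addition
\begin{equation}\label{sig}
0\le\Delta-\av r/2\le\sigma^2\av{1/r},
\end{equation}
and the factor $\sigma^2$ cannot be replaced by a smaller one.
\end{theorem}

\begin{proof}
By Lemma \ref{gap}, $E$ is largest when all gaps vanish. Then
$\Theta=N\varphi$, and $E$ is the edge shift of one atom at velocity
$v/N$. If instead the first gap tends to infinity, $E$ decreases to the
edge shift of one atom at velocity $v$, by dominated convergence.
Inserting both bounds in (\ref{sN}) gives (\ref{width}). In particular
$h$ is nonnegative and nonincreasing.

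Next let $A=\varphi(x)/v$ and $A'=\varphi(x')/v$ with $x'=x+y$. One wall
contributes to $\int_0^\infty h\,dy$ the integral over $0<x<x'$ of
\[
\cos A-\cos(A+A')=(1-\cos A')-(1-\cos A)(1-\cos A')+\sin A\sin A' .
\]
All three terms are absolutely integrable, and the last two are symmetric
in $x$ and $x'$. The integral is therefore
\[
\int_0^\infty x(1-\cos A)\,dx-\tfrac12(\Re R_1)^2+\tfrac12(\Im R_1)^2
=\tfrac12\Re R_2 .
\]
Adding the two walls we obtain the sum rule
\begin{equation}\label{area}
\int_0^\infty h(y)\,dy=\sigma^2 .
\end{equation}
Together with (\ref{exact}) this proves (\ref{sig}). It also shows that
$C/\av{1/r}\to\sigma^2$ when the state is dilated indefinitely.
\end{proof}

Thus one cluster measurement and two atomic measurements enclose the size
of the cluster. Neither the slit width nor the wedge angle, the surface
potential or the wave function has to be known.

\subsection{Size of the Helium Dimer}

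For trapezoidal bars of thickness $t$ and wedge angle $\beta$, the van der
Waals potential gives
$\varphi=\alpha[x^{-2}-(x+t\tan\beta)^{-2}]$, with
$\alpha\approx C_3/(2\hbar\tan\beta)$ for small $\beta$ \cite{prl1}. From
now on we consider the ideal {\em van der Waals edge}
\[
\varphi_\pm=\alpha/x^2,\qquad \ell\equiv\sqrt{\alpha/v}.
\]
The omitted term changes the cosine in (\ref{E}) by at most
$N\ell^2(t\tan\beta)^{-2}\min\{1,N\ell^2/x^2\}$, and hence $s_N$ by at
most $4N^{3/2}\ell^3/(t\tan\beta)^2$. Like the main error term in Theorem
\ref{sumrule} this is of order $\ell^3$, whereas $C$ will turn out to be
of order $\ell^2$.

We take an isotropic dimer state with finite kinetic energy, so that
$\av{r^{-2}}<\infty$ by Hardy's inequality.

\begin{theorem}\label{main}
For van der Waals edges the following holds.

(a) At every velocity,
\begin{equation}\label{expand}
-\sqrt{2\pi}\,\ell^3\av{r^{-2}}\;\le\;
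\Delta-\frac{\av r}2-\frac\pi2\,\ell^2\av{r^{-1}}\;\le\;0 .
\end{equation}

(b) Let $v_1>v_2$ and $\Delta_i=\Delta(v_i)$. Then
\begin{equation}\label{bracket}
\frac{\sqrt{v_1}\,\Delta_1-\sqrt{v_2}\,\Delta_2}{\sqrt{v_1}-\sqrt{v_2}}
\;\le\;\frac{\av r}2\;\le\;
\frac{v_1\Delta_1-v_2\Delta_2}{v_1-v_2}\,.
\end{equation}
The exponents are optimal: with weights $v_i^\gamma$ and
$\frac12<\gamma<1$ the quotient can lie on either side of $\av r/2$.

(c) Let $r_*$ be the bond length inferred from Eq.~(\ref{mean}), that is,
the solution of $\Delta=r_*/2+h(r_*/2)$. Then $r_*>\av r$ at every
velocity, and $r_*-\av r=\pi\ell^2\av{r^{-1}}+O(\ell^3)$.
\end{theorem}

The proof rests on an explicit form of the kernel $h$.

\begin{lemma}\label{kernel}
One has $h(y)=\ell\,k(y/\ell)$ with
\begin{equation}\label{k}
k(y)=\int_y^\infty dx\int\frac{d\mu(\lambda)}{1+\lambda^2x^4}\,,
\end{equation}
where $\mu$ is a probability measure on $\lambda>0$. Furthermore
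$k(y)\le\sqrt{2\pi}/y^2$ and $\int_0^\infty k\,dy=\pi/2$.
\end{lemma}

\begin{proof}
Let $G(\zeta)>0$ solve $G^{-2}+(G+\zeta)^{-2}=1$. For the dimer
$X=\sqrt{\alpha/\theta}\;G(y\sqrt{\theta/\alpha})$, so (\ref{sine}) gives
$h(y)=\ell k(y/\ell)$ with
\begin{equation}\label{kG}
k(y)=2\int_0^\infty\theta^{-1/2}\,[G(y\sqrt\theta)-1]\sin\theta\,d\theta .
\end{equation}
The product $U=G(G+\zeta)$ satisfies $U^2=2U+\zeta^2$. Hence $U=1+q$ with
$q=\sqrt{1+\zeta^2}$, and $2G+\zeta=\sqrt{(q+1)(q+3)}$. Define
$W(\zeta^2)=-2G'(\zeta)$. With $q=\sqrt{1+u}$, differentiation yields
\[
W(u)=1-\frac{q+2}q\sqrt{\frac{q-1}{q+3}}\,,\qquad
-W'(u)=\frac3{q^3(q+3)^{3/2}(q-1)^{1/2}}\,.
\]
Since $G(\infty)=1$, Eq.~(\ref{kG}) becomes
\begin{equation}\label{kW}
k(y)=\int_0^\infty d\theta\,\sin\theta\int_y^\infty dx\,W(x^2\theta).
\end{equation}

From $(q-1)^2(q+1)\le q^3$ and $q+1\le q+3$ one gets $-W'\le3u^{-5/2}$.
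As $W(\infty)=0$, the function $2u^{-3/2}-W(u)$ decreases to zero. In
particular (\ref{kW}) converges absolutely for $y>0$, and by (\ref{alt})
\[
k(y)\le y^{-2}\int_0^\infty\theta^{-3/2}\sin\theta\,d\theta
=\sqrt{2\pi}/y^2 .
\]

The functions $q$, $q+3$ and $q-1$ of $u>0$ are positive and have
completely monotone derivatives. Negative powers of such functions are
completely monotone, and so are their products \cite{SSV}. Thus $-W'$ is
completely monotone, and with it $W$. By Bernstein's theorem
$W(u)=\int e^{-\lambda u}d\mu(\lambda)$ with a positive measure $\mu$. It
has mass $W(0)=1$ and no mass at $0$. Carrying out the $\theta$ integral
in (\ref{kW}) gives (\ref{k}).

Finally $R_1=\sqrt\pi\,\ell\,e^{-i\pi/4}$, so that $\Re R_1^2=0$ and
$\sigma^2=2\int_0^\infty x[1-\cos(\ell^2/x^2)]\,dx=\pi\ell^2/2$. The last
assertion now follows from (\ref{area}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
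By (\ref{exact}),
\begin{equation}\label{C}
C=\ell\,\av{k(y/\ell)}
=\ell^2\Big\langle\frac1r\int_0^{r/\ell}k(x)\,dx\Big\rangle .
\end{equation}
The last integral lies between $\pi/2-\sqrt{2\pi}\,\ell/r$ and $\pi/2$.
This proves (a).

Since $k$ decreases, the first form of (\ref{C}) shows that $\sqrt v\,C$
decreases with $v$. Since $k>0$, the second shows that $vC$ increases.
The quotient with weights $v_i^\gamma$ differs from $\av r/2$ by
\[
[v_1^\gamma C(v_1)-v_2^\gamma C(v_2)]/(v_1^\gamma-v_2^\gamma),
\]
and (\ref{bracket}) follows. If the state is contracted to a point,
$C(v_1)/C(v_2)$ tends to $\sqrt{v_2/v_1}$. If it is dilated indefinitely,
the ratio tends to $v_2/v_1$. Both signs therefore occur for
$\frac12<\gamma<1$, which completes (b).

By (\ref{k}), $k'$ increases strictly from $-1$ to $0$. Hence $y+h(y)$ is
strictly increasing and strictly convex. Jensen's inequality gives
$\Delta=\av{y+h(y)}>\av r/2+h(\av r/2)$, so $r_*$ exists, is unique and
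exceeds $\av r$. Moreover $r_*-\av r=2C-2h(r_*/2)$, where
$0\le h(r_*/2)\le4\sqrt{2\pi}\,\ell^3/\av r^2$. With (a) this proves (c).
\end{proof}

Equation (\ref{mean}) thus has the same leading error, of order $1/v$, as
the simplified relation (\ref{simple}). The right-hand side of
(\ref{bracket}) needs no knowledge of $C_3$ or $\beta$, and by (a) its
error at fixed $v_1/v_2$ is only of order $v^{-3/2}$. The inequalities
(\ref{bracket}) use only scaling and Lemma \ref{gap}. They therefore also
hold for two walls with different $\alpha$, and for
$\varphi\propto x^{-p}$, $p>1$, with the exponents $1/p$ and $2/p$.

\subsection{Wave Function of the Helium Dimer}

The correction $C$ is also a source of information. The length $\ell$ acts
as a ruler which can be adjusted through the beam velocity, and $\alpha$
is known from the atomic law (\ref{root}).

\begin{theorem}\label{inverse}
For van der Waals edges the values of $\Delta(v)$ on any interval of
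velocities determine the distribution $P(r)$ of the internuclear distance.
Explicitly, $\av r=2\Delta(\infty)$, and for $0<\Re\nu<1$
\begin{equation}\label{mellin}
M(\nu)\,\av{r^{-\nu}}=(1-\nu)\int_0^\infty\frac{d\ell}{\ell^{\,2+\nu}}\,
\big[\Delta(\alpha/\ell^2)-\Delta(\infty)\big],
\end{equation}
where
\begin{equation}\label{M}
M(\nu)=\frac2\nu\,\Gamma\Big(\frac{1-\nu}2\Big)\sin\frac{\pi(1-\nu)}4
\int_0^1u^{1-\nu}(1-u)^\nu(1+u^2)^{(\nu-1)/2}\,du .
\end{equation}
\end{theorem}

\begin{proof}
Write (\ref{k}) as
$k(y)=y\int_1^\infty dx\int d\mu(\lambda)\,(1+\lambda^2y^4x^4)^{-1}$. For
$|\arg y|<\pi/8$ one has
$|1+\lambda^2y^4x^4|\ge(1+\lambda^2|y|^4x^4)/\sqrt2$. So $k$ is analytic
in this sector and bounded there by $\sqrt2\,k(0)$. By (\ref{C}),
$\Delta$ is then analytic in $\ell$, and its values on an interval fix it
for all $v>0$. Its limit for $v\to\infty$ is $\av r/2$.

Define $M(\nu)=\int_0^\infty y^{\nu-1}k(y)\,dy$. By Lemma \ref{kernel}
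this is analytic for $0<\Re\nu<2$. By (\ref{C}) and Fubini's theorem the
integral in (\ref{mellin}) equals $M(\nu)\av{y^{-\nu}}$, and
$\av{y^{-\nu}}=\av{r^{-\nu}}/(1-\nu)$. This proves (\ref{mellin}).

For $1<\Re\nu<2$ we may insert (\ref{kG}), since the double integral
converges absolutely:
\[
M(\nu)=2\int_0^\infty\theta^{-(1+\nu)/2}\sin\theta\,d\theta
\int_0^\infty\zeta^{\nu-1}[G(\zeta)-1]\,d\zeta .
\]
The first integral is $\Gamma(\frac{1-\nu}2)\sin\frac{\pi(1-\nu)}4$. After
a partial integration the second is $\nu^{-1}\int_1^{\sqrt2}\zeta^\nu dG$.
The substitution $G=\sqrt{1+u^2}$, $\zeta=(1-u)\sqrt{1+u^2}/u$ leads to
(\ref{M}), which extends to the whole strip by analyticity.

Since $M>0$ for real $\nu$, its zeros are isolated. Hence (\ref{mellin})
and continuity determine $\av{r^{-\nu}}$ on the line $\Re\nu=\frac12$.
There it is the Fourier transform, in the variable $\ln r$, of the finite
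measure $r^{-1/2}P(r)\,dr$, and so it determines $P$.
\end{proof}

For the nodeless ground state this fixes the wave function
$\sqrt{P(r)/4\pi r^2}$ itself. The inversion amplifies noise, however, as
any analytic continuation does, and we make no claim about the resolution
attainable with existing data.

Equation (\ref{M}) also shows how large the surface correction is. Take
the zero-range state $P(r)=e^{-r/r_0}/r_0$, for which $\av r=r_0$. The
density of $y$ is the exponential integral
\[
\frac1{r_0}\int_y^\infty e^{-r/r_0}\,\frac{dr}r
\;\ge\;\frac{\ln(r_0/y)-\gamma_E}{r_0}\,,
\]
with $\gamma_E$ Euler's constant. At $\nu=1$ the integral in (\ref{M})
has the value $\frac12$ and the derivative $(\pi-1)/4$. Therefore
$M(1)=\pi/2$ and $M'(1)/M(1)=(\pi-3+\gamma_E)/2$, and (\ref{C}) gives
\begin{equation}
2\Delta-\av r\;\ge\;\frac{\pi\ell^2}{r_0}
\Big[\ln\frac{r_0}\ell-\frac{\pi-3+3\gamma_E}2\Big].
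\end{equation}
For $C_3=0.1$ meV\,nm$^3$ and $\beta=12.7^\circ$ \cite{prl1} one has
$\ell\approx1$ nm at $v=340$ m/s. With $r_0=5$ nm the simplified relation
(\ref{simple}) then overestimates the bond length by more than 4~\AA, the
size of the quoted experimental error.

\section{Conclusions}

The surface interaction in cluster diffraction can be treated exactly, and
the effective slit width then yields more than has been extracted from it
so far. We have obtained
\begin{itemize}
\item a sum rule for the effective slit width with an explicit error
bound, and an inversion formula for the surface phase
\item upper and lower bounds on the size of any cluster, independent of
the surface model within the Lifshitz class
\item for a dimer and van der Waals edges
\begin{itemize}
\item the leading correction to the size relation, with a remainder bound
\item bounds on the bond length from two beam velocities
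\item the complete pair distribution.
\end{itemize}
\end{itemize}

The bias of the usual evaluation has the same sign as the difference
between the measured 52~\AA\ and the calculated 47.1~\AA. Whether it
accounts for this difference can only be decided by a new evaluation of
the measured intensities, which has not been attempted here. Our results
are consequences of Eq.~(\ref{In}) for smooth bars. Surface roughness and
corrections to the eikonal approximation remain to be included.

\end{document}
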